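\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Cal}{\mathcal}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{Dependent pairs by a single shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short common proof of the two theorems of G\"unayd\i n and Hieronymi on dependent expansions of o-minimal structures. It rests on shifting a final segment of an indiscernible sequence by one place. We recover the dependence of dense pairs, of tame pairs, and of the real field with the dense or discrete multiplicative groups that they consider.
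\end{abstract}

\maketitle

\section{Introduction}

Theories without Shelah's {\it independence property} \cite{Sh71} are called {\it dependent}, or NIP. G\"unayd\i n and Hieronymi \cite{GH} gave two sufficient conditions for an expansion of an o-minimal structure to be dependent. The first, for a unary predicate, covers dense pairs and dense groups with the Mann property. The second, for a unary function, covers tame pairs and discrete multiplicative groups.

\medskip\noindent
Here we derive both theorems, at full strength, from one observation (Proposition \ref{shift}). To prove dependence, it is enough to show that a self-embedding of a model preserves the type of a given element as soon as it preserves a suitable small set of dependent formulas. The two theorems appear as Theorems \ref{dense} and \ref{discrete}, and the four applications in Subsections \ref{pairs} and \ref{mann} and Sections \ref{tame} and \ref{groups}.

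\medskip\noindent
We work with the following form of the definition.

\begin{defn}
Let $\M$ be a monster model of a complete theory. A formula $\delta(\vec x)$ with parameters from $\M$ is {\it dependent} if the truth value of $\delta(\vec a_i)$ is eventually constant for every indiscernible sequence $(\vec a_i)_{i\in\omega}$. The theory is {\it dependent} if all such formulas are.
\end{defn}

\noindent
O-minimal theories are dependent, and a dependent formula stays dependent in any expansion. The only other fact about dependence that we need is the reduction to one variable, which \cite{GH} uses as well.

\begin{fact}[\cite{Sh71}; see {\cite[Lemma 2.7 and Proposition 2.11]{Sim}}]\label{one}
If a complete theory is not dependent, then some formula $\varphi(\vec x,y)$, with $y$ a single variable, {\it shatters} an infinite sequence $(\vec a_i)$ in $\M$. That is, for every set $S$ of indices, the conditions $\varphi(\vec a_i,y)$ for $i\in S$ and $\neg\varphi(\vec a_i,y)$ for $i\notin S$ are jointly consistent.
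\end{fact}

\noindent
Several other approaches are known. For predicates there are the results of Berenstein, Dolich and Onshuus \cite{BDO} and Boxall \cite{Box}, and the coheir count of Fornasiero \cite{For}. Chernikov and Simon \cite{CS1} prove a more general theorem on bounded pairs, which we do not reprove, by way of honest definitions. For functions, \cite{GH} argues by induction on the number of occurrences of the new symbol, and the later distality criterion in \cite{GK} keeps this induction. One can also prove dependence by counting types and invoking forcing and absoluteness, as in \cite{Geh}. The proof below uses one indiscernible sequence, which is never modified or supplied with witnesses. It needs no induction on formulas, honest definitions, coheirs or forcing.

\medskip\noindent
The ingredients of Proposition \ref{shift} have precedents. Its stabilization step is an easy case of the shrinking of indiscernibles \cite{BB,Sh715}. Skolem hulls of indiscernible sequences are used in \cite{CS2} to produce models with few types. Types implied by dependent formulas occur in condition (Im) of Jahnke and Simon \cite{JS}. From \cite{GH} we take the use of definable closure and interiors in Section \ref{densecase}, and the choice of structural results quoted in the applications. None of those results is about dependence.

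\medskip\noindent
{\it Notations, conventions.} Indiscernibility is over $\emptyset$ and in the full language. {\it Definable} allows parameters, and {\it $\Cal L$-$M$-definable} means definable by an $\Cal L$-formula with parameters from $M$. Elementary submodels of $\M$ are small. Tuples are finite and carry arrows, except for tuples of indices. Functions act on tuples coordinatewise.

\section{Shifting an indiscernible sequence}

Let $T'$ be a complete theory in a language $\Cal L'$, with monster model $\M$, and put $\tau:=|\Cal L'|+\aleph_0$. Let $\Cal M\preceq\M$ and let $\sigma:\Cal M\to\Cal M$ be an elementary embedding. We say that $\sigma$ {\it preserves} a formula $\delta(\vec x)$ with parameters from $\M$ if
\[
\M\models\delta(\vec m)\leftrightarrow\delta(\sigma\vec m)\quad\text{for all $\vec m$ from $M$.}
\]
We say that $\sigma$ {\it preserves} $\tp(b/M)$ if it preserves $\varphi(\vec x,b)$ for every $\Cal L'$-formula $\varphi$.

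\begin{prop}\label{shift}
Suppose that for every $\Cal M\preceq\M$ and $b\in\M$ there is a set $\Delta$ of at most $\tau$ dependent formulas, with parameters from $\M$, such that every elementary embedding $\Cal M\to\Cal M$ preserving all members of $\Delta$ preserves $\tp(b/M)$. Then $T'$ is dependent.
\end{prop}

\begin{proof}
Suppose not, take $\varphi(\vec x,y)$ from Fact \ref{one}, and let $\kappa:=\tau^+$. By the Ehrenfeucht--Mostowski theorem \cite[Section 5.2]{Mar}, a Skolemization of $T'$ has a model generated by an indiscernible sequence $(\vec a_i)_{i<\kappa}$ that $\varphi$ shatters. We may take its $\Cal L'$-reduct $\Cal M$ to be an elementary submodel of $\M$. Choose $b$ such that $\varphi(\vec a_i,b)$ holds exactly for even $i$, and let $\Delta$ be given by the hypothesis. For an increasing tuple $s=(i_1,\dots,i_k)$ from $\kappa$, write $\vec a_s:=(\vec a_{i_1},\dots,\vec a_{i_k})$.

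\medskip\noindent
Fix $\delta\in\Delta$, a tuple $\vec t$ of Skolem terms, and a possibly empty $s$. There is $\beta=\beta(\delta,\vec t,s)<\kappa$, lying above $s$, such that
\begin{equation}\label{const}
\text{the truth value of }\delta\big(\vec t(\vec a_s,\vec a_u)\big)\text{ is the same for all increasing $u$ from }[\beta,\kappa).
\end{equation}
Otherwise we could pick $s<u_0<u_1<\cdots$ giving alternating truth values, and $\delta$ would alternate along the indiscernible sequence $\big(\vec t(\vec a_s,\vec a_{u_n})\big)_{n\in\omega}$.

For each ordinal below $\kappa$ there are at most $\tau$ triples $(\delta,\vec t,s)$ with $s$ below it. As $\kappa$ is regular, closing off in $\omega$ steps gives $\alpha<\kappa$ with $\beta(\delta,\vec t,s)\le\alpha$ for all triples with $s$ below $\alpha$.

\medskip\noindent
The map that fixes each $i<\alpha$ and sends each $i\ge\alpha$ to $i+1$ is strictly increasing, so it induces an elementary embedding $\sigma:\Cal M\to\Cal M$. Every tuple from $M$ has the form $\vec t(\vec a_s,\vec a_u)$ with $s<\alpha\le u$, and $\sigma$ sends it to $\vec t(\vec a_s,\vec a_{u+1})$. By \eqref{const}, $\sigma$ preserves every member of $\Delta$. But $\sigma\vec a_\alpha=\vec a_{\alpha+1}$, so $\sigma$ does not preserve $\varphi(\vec x,b)$, a contradiction.
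\end{proof}

\section{Dense case}\label{densecase}

Let $\Cal A$ be an o-minimal $\Cal L$-structure and $B\subseteq A$. Let $T_B$ be the theory of $(\Cal A,B)$, with $B$ named by a new predicate $U$.

\begin{thm}[{\cite[Theorem 3.1]{GH}}]\label{dense}
The theory $T_B$ is dependent provided that each of its models $\Cal M$ has the following properties.
\begin{itemize}
\item[(i)] The definable subsets of $U(\Cal M)^n$ are boolean combinations of sets $S\cap K$, with $S$ definable in the $\Cal L$-reduct and $K$ $\emptyset$-definable in $\Cal M$.
\item[(ii)] The definable subsets of $M$ are boolean combinations of sets defined by formulas $\exists\vec z\in U\,\varphi(x,\vec m,\vec z)$, with $\varphi$ an $\Cal L$-formula and $\vec m$ from $M$.
\item[(iii)] The definable open subsets of $M$ are finite unions of intervals.
\end{itemize}
\end{thm}

\begin{proof}
We apply Proposition \ref{shift}. Let $\Cal M\preceq\M$ and $b\in\M$. Properties (i)--(iii) of $\Cal M$ transfer to $M$-definable sets in $\M$, with all parameters in $M$. For such a set $X$ and an elementary embedding $\sigma:\Cal M\to\Cal M$, let $\sigma X$ be obtained by applying $\sigma$ to the parameters. This operation is well defined and commutes with boolean operations and with taking interiors. We must choose $\Delta$ so that, whenever $\sigma$ preserves $\Delta$,
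\begin{equation}\label{goal}
b\in X\iff b\in\sigma X\qquad\text{for all $M$-definable }X\subseteq\M.
\end{equation}

\medskip\noindent
Case I: $b\in\dcl_{\Cal L}(M\cup U(\M))$. Write $b=f(\vec m,\vec u)$, where $f$ is $\Cal L$-$\emptyset$-definable, $\vec m$ is from $M$ and $\vec u\in U(\M)^n$. Let $\Delta$ consist of the $\Cal L$-formulas over $\vec m,\vec u$. Since $\sigma$ preserves the formulas $x=m_j$, it fixes $\vec m$. So for
\[
Y:=\{\vec z\in U(\M)^n: f(\vec m,\vec z)\in X\},
\]
the equivalence in \eqref{goal} says that $\vec u\in Y\iff\vec u\in\sigma Y$. This holds for $\Cal L$-$M$-definable sets by the choice of $\Delta$, and for $\emptyset$-definable sets because $\sigma$ fixes them. By (i) it holds for $Y$.

\medskip\noindent
Case II: $b\notin\dcl_{\Cal L}(M\cup U(\M))$. Let $\Delta$ consist of the $\Cal L$-formulas over $b$. By (ii) we may assume that $X$ is the union of the sets $\varphi(\M,\vec m,\vec u)$, with $\vec u$ ranging over tuples from $U(\M)$. By o-minimality the boundary of each of these sets lies in $\dcl_{\Cal L}(\vec m,\vec u)$, so it misses $b$. Hence $b\in X$ iff $b\in\Int X$, and the same holds for $\sigma X$. By (iii), $\Int X$ is $\Cal L$-$M$-definable. Therefore
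\[
b\in X\iff b\in\Int X\iff b\in\sigma(\Int X)=\Int(\sigma X)\iff b\in\sigma X.\qedhere
\]
\end{proof}

\subsection{Dense pairs}\label{pairs}
Let $T$ be a complete o-minimal theory of expansions of ordered abelian groups, with a constant for a positive element. Let $T_d$ be the theory of models of $T$ in which $U$ names a proper dense elementary submodel. Van den Dries showed that $T_d$ is complete and that its models satisfy (i)--(iii) \cite[Theorem 2.5 and Theorems 1, 2 and 4]{vdD98}.

\begin{cor}
Dense pairs of models of $T$ are dependent.
\end{cor}

\noindent
The constant is no restriction, since one can name a positive element of the submodel and then pass to the reduct.

\subsection{Groups with the Mann property}\label{mann}
Let $\Gamma$ be a dense subgroup of $\R^{>0}$ with the {\it Mann property}: each equation $q_1x_1+\dots+q_nx_n=1$ with nonzero rational coefficients has only finitely many solutions in $\Gamma^n$ with no vanishing subsum. For a group $G$ write $G^{[m]}$ for its set of $m$-th powers, and assume that $\Gamma/\Gamma^{[p]}$ is finite for all primes $p$. Let $T(\Gamma)$ be the theory of the real ordered field with a predicate for $\Gamma$ and a constant for each element of $\Gamma$.

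\medskip\noindent
A model $(R,G)$ of $T(\Gamma)$ satisfies (ii) by \cite[Theorem 7.5]{vdDG} and (iii) by \cite[Lemmas 30 and 32]{BEG}. By \cite[Proposition 53]{BEG}, its definable subsets of $G^n$ are boolean combinations of sets
\[
F\cap\vec\gamma\cdot\{\vec g\in G^n:g_1^{k_1}\cdots g_n^{k_n}\in G^{[m]}\},
\]
with $F$ semialgebraic, $\vec\gamma\in\Gamma^n$, $\vec k\in\Z^n$ and $m>0$. The cosets occurring here are $\emptyset$-definable, so (i) holds too.

\begin{cor}
For every such $\Gamma$, the theory $T(\Gamma)$ is dependent.
\end{cor}

\section{The discrete case}

Let $T$ be a complete o-minimal $\Cal L$-theory of expansions of ordered abelian groups. As in \cite{GH}, we arrange that $T$ is universal and eliminates quantifiers. The $\Cal L$-substructure $\langle X\rangle$ generated by a set $X$ is then $\dcl_{\Cal L}(X)$ and is an elementary submodel. We abbreviate $\langle M\cup C\rangle$ to $M\langle C\rangle$. Let $T(\ff)$ be a complete extension of $T$ in the language with one more unary function symbol $\ff$, and let $\M$ be its monster model.

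\medskip\noindent
Let $\Cal M\preceq\M$ and $C\subseteq\M$. If an elementary embedding $\sigma:\Cal M\to\Cal M$ preserves all $\Cal L$-formulas over $C$, then
\[
\hat\sigma\big(t(\vec m,\vec c)\big):=t(\sigma\vec m,\vec c)\qquad(t\text{ an $\Cal L$-term, $\vec m$ from $M$, $\vec c$ from $C$})
\]
is a well-defined $\Cal L$-embedding of $M\langle C\rangle$ into itself. It extends $\sigma$ and fixes $C$ pointwise.

\begin{lem}\label{hat}
Suppose that $T(\ff)$ eliminates quantifiers, that $M\langle C\rangle$ is closed under $\ff$, and that $\hat\sigma$ commutes with $\ff$. Then $\sigma$ preserves $\tp(b/M)$ for every $b\in C$.
\end{lem}

\begin{proof}
The map $\hat\sigma$ is an isomorphism between substructures of $\M$ in the full language, so it is partial elementary. It sends $(\vec m,b)$ to $(\sigma\vec m,b)$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.1]{GH}}]\label{discrete}
The theory $T(\ff)$ is dependent under the following hypotheses.
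\begin{itemize}
\item[(i)] $T(\ff)$ eliminates quantifiers.
\item[(ii)] Whenever $(\Cal A,\ff)\models T(\ff)$, $\Cal B\preceq\Cal A$ is closed under $\ff$ and $\vec c\in A^n$, some $\vec d\in A^n$ satisfies $\ff(B\langle\vec c\,\rangle)\subseteq\langle\ff(B),\vec d\,\rangle$.
\item[(iii)] Let $(\vec u_i,\vec a_i)_{i\in\omega}$ be indiscernible, with each $\vec u_i$ from $\ff(\M)$. For all $\Cal L$-terms $t,g$, all $\vec c$ from $\M$ and all $\vec d$ from $\ff(\M)$, the set of $i$ with
\[
\ff\big(t(\vec u_i,\vec a_i,\vec c)\big)=g(\vec u_i,\vec d)
\]
is finite or cofinite.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Cal M\preceq\M$ and $b\in\M$. Put $C_0:=\{b\}$. Given a finite $C_n$, the set $\ff(M\langle C_n\rangle)$ has finite $\dcl_{\Cal L}$-rank over $\ff(M)$ by (ii). Let $D_n\subseteq\ff(M\langle C_n\rangle)$ be a basis of it over $\ff(M)$, and put $C_{n+1}:=C_n\cup D_n$. Then $D:=\bigcup_n D_n$ is a countable subset of $\ff(\M)$. With $C:=\{b\}\cup D$ and $N:=M\langle C\rangle$ we have
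\begin{equation}\label{closed}
\ff(N)\subseteq\langle\ff(M),D\rangle\subseteq N.
\end{equation}
Let $\Delta$ consist of the $\Cal L$-formulas over $C$ and the formulas
\begin{equation}\label{eqs}
\ff\big(t(\vec x,\vec c)\big)=g\big(\ff(\vec z),\vec d\big)\qquad(t,g\text{ $\Cal L$-terms, $\vec c$ from $C$, $\vec d$ from $D$}).
\end{equation}
The latter are dependent by (iii): if $(\vec a_i,\vec e_i)_{i\in\omega}$ is indiscernible, then so is $(\ff(\vec e_i),\vec a_i)_{i\in\omega}$.

\medskip\noindent
Suppose that an elementary embedding $\sigma:\Cal M\to\Cal M$ preserves $\Delta$, and let $e=t(\vec m,\vec c)\in N$. By \eqref{closed} we can write $\ff(e)=g(\ff(\vec m'),\vec d)$ with $\vec m'$ from $M$ and $\vec d$ from $D$. Since $\sigma$ preserves \eqref{eqs} and commutes with $\ff$ on $M$,
\[
\ff(\hat\sigma e)=\ff\big(t(\sigma\vec m,\vec c)\big)=g\big(\ff(\sigma\vec m'),\vec d\big)=\hat\sigma\big(\ff(e)\big).
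\]
Lemma \ref{hat} and Proposition \ref{shift} finish the proof.
\end{proof}

\section{Tame pairs}\label{tame}

Let $T$ be as in the previous section, and assume that it extends the theory of real closed fields. A {\it tame pair} consists of a model $\Cal A$ of $T$ and a proper elementary submodel $\Cal B$ with the following property. If $V$ is the convex hull of $B$ in $A$ and $\mathfrak m$ is the maximal ideal of $V$, then each $a\in V$ lies in $\st(a)+\mathfrak m$ for a unique $\st(a)\in B$. Put $\st(a):=0$ for $a\notin V$, and let $T_t$ be the theory of the structures $(\Cal A,\st)$.

\medskip\noindent
For $\Cal C\preceq\Cal A$, the map $\st$ identifies the residue field of $V\cap C$ with $\st(C)$. We state the results of van den Dries and Lewenberg in these terms.

\begin{fact}[{\cite[5.9, 5.10 and 5.3]{vdDL}}]\label{res}
The theory $T_t$ is complete and eliminates quantifiers. If $(\Cal A,\st)\models T_t$, $\Cal C\preceq\Cal A$, and $c\in V$ has $\st(c)\notin\st(C)$, then $\st(C\langle c\rangle)=\langle\st(C),\st(c)\rangle$.
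\end{fact}

\begin{thm}
Tame pairs of models of $T$ are dependent.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem \ref{discrete} for $\ff=\st$. Hypothesis (i) is part of Fact \ref{res}.

For (ii), let $\Cal C\preceq\Cal A$ and $c\in A$. If some $c'\in C\langle c\rangle$ has $\st(c')\notin\st(C)$, then $c'\in V\setminus C$, and $C\langle c'\rangle=C\langle c\rangle$ by exchange. So by Fact \ref{res}, $\st(C\langle c\rangle)$ is always generated over $\st(C)$ by at most one element. Adjoining the entries of $\vec c$ one at a time gives (ii).

For (iii), put $p_i:=t(\vec u_i,\vec a_i,\vec c)$ and $q_i:=g(\vec u_i,\vec d)\in\st(\M)$. Then $\st(p_i)=q_i$ iff either $p_i-q_i\in\mathfrak m$, or $q_i=0$ and $p_i\notin V$. By saturation, some positive $r\in V$ exceeds $|p_i|$ whenever $p_i\in V$, and exceeds $|p_i-q_i|^{-1}$ whenever $p_i-q_i\notin\mathfrak m$. So for all $i$,
\[
\st(p_i)=q_i\iff r|p_i-q_i|<1\ \vee\ \big(q_i=0\wedge|p_i|\ge r\big).
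\]
The right side is a single $\Cal L$-formula over $\vec c,\vec d,r$, evaluated at $(\vec u_i,\vec a_i)$. Its truth value is therefore eventually constant.
\end{proof}

\section{Discrete groups}\label{groups}

Let $\tilde\R$ be a polynomially bounded o-minimal expansion of the real field whose field of exponents is $\Q$. Fix a real $\rho>1$, named by a constant; \cite{GH} takes $\rho=2$. Again we arrange that the $\Cal L$-theory $T$ of $\tilde\R$ is universal and eliminates quantifiers. For $x>0$ let $\lambda(x)$ be the unique $g\in\rho^{\Z}$ with $g\le x<\rho g$, and for $x\le 0$ let $\lambda(x):=0$. Let $T_{\operatorname{disc}}$ be the theory of $(\tilde\R,\lambda)$, a structure interdefinable with $(\tilde\R,\rho^{\Z})$.

\medskip\noindent
In a monster model $\M$ of $T_{\operatorname{disc}}$, put $G:=\lambda(\M)\setminus\{0\}$, and let $v$ be the valuation whose ring is the convex hull of $\Q$. Then $v(\lambda(e))=v(e)$ for $e>0$, and the elements of $G$ of value $0$ are those of $\rho^{\Z}$. For $k\ge1$, the group $G$ is the union of the $\emptyset$-definable cosets $\rho^jG^{[k]}$ with $0\le j<k$.

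\begin{fact}\label{val}
The theory $T_{\operatorname{disc}}$ eliminates quantifiers \cite[proof of Theorem 3.4.2]{Mil}. If $B\subseteq\M$ is an $\Cal L$-substructure and $C\subseteq\M$ is finite, then the $\Q$-vector space $v(B\langle C\rangle^\times)/v(B^\times)$ has dimension at most $|C|$ \cite[Corollary 5.6]{vdD97}.
\end{fact}

\begin{thm}
The structure $(\tilde\R,\rho^{\Z})$ is dependent.
\end{thm}

\begin{proof}
We use Proposition \ref{shift} directly. Let $\Cal M\preceq\M$ and $b\in\M$, and put $C_0:=\{b\}$. Given a finite $C_n$, Fact \ref{val} provides finitely many positive elements of $M\langle C_n\rangle$ whose values span $v(M\langle C_n\rangle^\times)$ over $v(M^\times)$. Let $D_n$ be the set of their images under $\lambda$, and put $C_{n+1}:=C_n\cup D_n$. Set $D:=\bigcup_nD_n$, $C:=\{b\}\cup D$ and $N:=M\langle C\rangle$. Then $v(D)$ spans $v(N^\times)$ over $v(M^\times)$.

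\medskip\noindent
Let $e\in N$ be positive. There are $k\ge1$, $h\in G\cap M$ and $d$ in the group generated by $D$ with $v(\lambda(e)^k)=v(hd)$. The quotient $\lambda(e)^k/(hd)$ lies in $\rho^{\Z}$. Absorbing it into $h$, we get
\[
\lambda(e)^k=hd.
\]
As $N$ is real closed, it follows that $N$ is closed under $\lambda$.

\medskip\noindent
Let $\Delta$ consist of the $\Cal L$-formulas over $C$, and suppose that an elementary embedding $\sigma:\Cal M\to\Cal M$ preserves $\Delta$. With $e,k,h,d$ as above, $h$ and $\sigma h$ lie in the same coset $\rho^jG^{[k]}$. Hence
\[
\hat\sigma(\lambda(e))^k=(\sigma h)\,d=\frac{\sigma h}{h}\,\lambda(e)^k\in G^{[k]},
\]
and the positive element $\hat\sigma(\lambda(e))$ belongs to $G$. Applying $\hat\sigma$ to the inequalities $\lambda(e)\le e<\rho\lambda(e)$ now shows that $\lambda(\hat\sigma e)=\hat\sigma(\lambda(e))$. For $e\le0$ both sides are $0$. So Lemma \ref{hat} and Proposition \ref{shift} apply.
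\end{proof}

\end{document}
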